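\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\Pr{\mathbf{Pr}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title{Fast phase ordering for Potts dynamics in regular expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Glauber dynamics for the ferromagnetic Potts model is a noisy voting process in which the vertices of a graph choose among $q$ colours. At low temperature it needs exponential time to move between the phases dominated by different colours. The \emph{phase ordering problem} asks whether this is the only obstacle to convergence. In particular, does a process started with no preferred colour quickly choose a phase and reach equilibrium there?

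On random $d$-regular graphs, Gheissari, Sly and Sohn proved this at low temperature when one colour starts with a lead linear in the number $n$ of vertices. For $q\ge3$ and no lead, the known positive answers concern the complete graph.

In this paper we remove the lead on regular expanders. Let $q\ge 3$ and let the inverse temperature be $\beta=b/d$, where $b$ is any constant outside an explicit finite subset of $(0,q]$. If the absolute second eigenvalue of the random walk is below a constant $\lambda_0(q,b)$, then from \emph{every} initial colouring the process is close in total variation to a mixture of the stable phases after time $O(\log n)$. For $b>q$, the mixing time from a uniformly random colouring is $\Theta(\log n)$. This covers almost all regular graphs of large constant degree. The main step is a general symmetry breaking theorem, which uses neither monotonicity nor reversibility.
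\end{abstract}

\section{Introduction}

When the vertices of a graph repeatedly adopt, with some noise, the opinions common around them, one expects a single opinion to spread over most of the graph. A basic process of this kind is Glauber dynamics for the Potts model, which is also the simplest Markov chain for sampling from that model.

Let $G=(V,E)$ be a $d$-regular graph on $n$ vertices, each holding one of $q$ colours. Every vertex has a rate one Poisson clock, so a unit of time is about $n$ updates. When the clock of $v$ rings, $v$ takes colour $a$ with probability proportional to $e^{\beta d_a(v)}$, where $d_a(v)$ counts its neighbours of colour $a$. The resulting process $X_t$ is reversible for the Potts measure $\mu$, under which a colouring with $k$ monochromatic edges has probability proportional to $e^{\beta k}$.

On random regular graphs the phase transitions occur when $\beta$ is of order $1/d$, and we write $b=\beta d$. Coja-Oghlan et al.~\cite{CGG} showed that there are metastable \emph{ordered} phases, one for each colour, when $\beta$ exceeds a threshold $\beta_u$. They also showed that a \emph{disordered} phase is metastable below a larger threshold $\beta_h\sim q/d$. Thus above $\beta_u$ the worst-case mixing time is exponential. Below $\beta_u$, see \cite{BGPZ}.

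Two questions remain. Are there other places where the process can be trapped? And if the process starts from a random colouring at low temperature, how long does it take to choose a phase? The prediction from physics, discussed in \cite{GSS}, is that fluctuations select a phase and that equilibrium within it follows quickly. On the complete graph the colour counts form a Markov chain of their own. This chain was analysed by Cuff et al.~\cite{CDL} and, for random initial colourings, by Blanca, Gheissari and Zhang~\cite{BGZ}.

On sparse graphs the known results need a start which has already chosen its phase. For the Ising model ($q=2$), Gheissari and Sinclair~\cite{GS}, and later Galanis and \v{S}tefankovi\v{c}~\cite{GaS}, treated monochromatic starts. The work closest to ours is that of Gheissari, Sly and Sohn~\cite{GSS}. For all $q$, on random $d$-regular graphs with $d\ge7$ and $\beta\gtrsim\log(qd)/d$, they proved convergence to an ordered phase in time $O(\log n)$, provided one colour leads by order $n\max\{d^{-1/2},b^{-1}\}$. For the Ising model, Li and Sly~\cite{LS} extended this to $\beta\ge C/d$, and Paliy and Sohn~\cite{PS} allowed a lead of order $\beta n$ for $C/d\le\beta\le1/(16\sqrt d)$. In each case the lead is linear in $n$.

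The same restriction is familiar in distributed voting. Let $P$ be the transition matrix of the random walk on $G$, and let $\lambda(G)$ be its absolute second eigenvalue. Cooper, Radzik, Rivera and Shiraga~\cite{CRRS} analysed voting with many opinions by comparing it with voting on the complete graph. Their key estimate says that the fractions of neighbours holding an opinion have variance at most $\lambda(G)^2$ over the vertices. It leaves an additive error in the drift of the opinion sizes, and the initial lead has to outweigh this error. For two opinions, Shimizu and Shiraga~\cite{SS} dispensed with the lead when $\lambda(G)=O(n^{-1/4})$, so that the error is no larger than the random fluctuations. For bounded degree, however, the bound on the error is a constant, whereas the fluctuations have order $n^{-1/2}$.

\subsection{Our contributions}

In this paper we answer both questions for every $q\ge3$ on sufficiently good expanders. We apply the comparison of \cite{CRRS} to the colour counts, and also to the influence of each vertex on the future of the process.

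Identify the colours with the unit vectors $e_1,\dots,e_q$ of $\R^q$. For a colouring $x$, the vector of colour frequencies $m(x)=\frac1n\sum_vx(v)$ lies in the probability simplex $\Delta$. The vector of frequencies among the neighbours of $v$ is $Px(v)$. An update draws the colour of $v$ from the distribution $p(Px(v))$, where
\begin{equation}\label{potts}
p(y)_a=\frac{e^{by_a}}{\sum_ie^{by_i}} .
\end{equation}
An \emph{equilibrium} is a point $z\in\Delta$ with $p(z)=z$. It is \emph{hyperbolic} if the linearisation of $\dot y=p(y)-y$ at $z$, within $\Delta$, has no eigenvalue on the imaginary axis. It is \emph{stable} if all these eigenvalues have negative real part. Put
\[
b_j(s)=js+\frac{qs}{e^s-1},\qquad b_u=\min_{s>0}b_1(s),\qquad
\cE_q=\{q\}\cup\Big\{\min_{s>0}b_j(s):1\le j<q/2\Big\}.
\]
The finite set $\cE_q$ lies in $[b_u,q]$. For $b\notin\cE_q$ the stable equilibria are the uniform vector, if $b<q$, and $q$ ordered vectors, each with one dominant colour, if $b>b_u$ (Lemma~\ref{lem:equilibria}). For a stable $z$ and a small constant $\delta$, the \emph{phase} $\mu_z$ is $\mu$ conditioned on $|m(x)-z|\le\delta$. Here $|\cdot|$ is the Euclidean norm.

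\begin{theorem}\label{thm:main}
Let $q\ge3$ and $b\in(0,\infty)\setminus\cE_q$. There are constants $\delta,\lambda_0,C>0$, depending only on $q$ and $b$, such that the following holds for large $n$. Let $G$ be a $d$-regular $n$-vertex graph with $\lambda(G)\le\lambda_0$, and let $\beta=b/d$. For every initial colouring and every $t\ge C\log n$, the law of $X_t$ is within total variation distance $n^{-2}$ of a mixture of the phases $\mu_z$, $z$ stable.
\end{theorem}

For fixed $d\ge3$, a random $d$-regular graph has $\lambda(G)\le3/\sqrt d$ with probability $1-o(1)$, by Friedman's theorem~\cite{F}. So Theorem~\ref{thm:main} applies to it once $d\ge d_0(q,b)$. In this range the ordered and disordered phases are the only metastable states, including at temperatures where they coexist.

When $b>q$ only the ordered phases are stable, and symmetry determines their weights.

\begin{corollary}\label{cor:uniform}
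In the setting of Theorem~\ref{thm:main}, let $b>q$. From a uniformly random colouring, the total variation distance between the law of $X_t$ and $\mu$ is at most $1/n$ for $t\ge C\log n$. It is $1-o(1)$ for $t\le c\log n$, where $c=c(q,b)>0$. From any initial colouring, the unlabelled partition into colour classes is within distance $1/n$ of its equilibrium law for $t\ge C\log n$.
\end{corollary}

The main step works for a much wider class of processes. Let $\cA=\{y\in\R^q:\sum_ay_a=1\}$. A \emph{sampling rule} is any $C^2$ map $p$ from $\cA$ to the relative interior of $\Delta$. It defines a process in which each vertex $v$, at rate one, redraws its colour from $p(Px(v))$.

\begin{theorem}\label{thm:escape}
Let $p$ be a sampling rule, and let $z$ be a hyperbolic equilibrium which is not stable. There are constants $\delta,\lambda_0,C>0$, depending only on $p$ and $z$, such that the following holds for large $n$. On any regular $n$-vertex graph with $\lambda(G)\le\lambda_0$, from any initial colouring, with probability at least $1-n^{-3}$ we have $|m(X_t)-z|>\delta$ for some $t\le C\log n$.
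\end{theorem}

To prove this we freeze the global colour frequencies in the update rule. By expansion, the frozen process forgets its initial state exponentially fast. We use it to locate the unstable point to within the size of the fluctuations, and to build a function which measures the error still to come from the arrangement of the colours. This function absorbs the additive error in the drift.

Several ingredients have precedents. Gradient contraction goes back to Bakry and \'Emery~\cite{BE}, and Bochner-type identities for particle systems appear in \cite{BCDP}. Spectral conditions for Glauber dynamics, and the separate treatment of outlying eigenvalues, appear in \cite{EKZ,KLR,BBD}. Indefinite quadratic forms as witnesses of instability are due to Chetaev~\cite{Ch}, and perturbed Lyapunov functions are developed in \cite{Ku}. For finite-dimensional stochastic approximations, non-convergence to unstable points was proved by Pemantle~\cite{Pe}.

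Our constant $\lambda_0$ depends on $q$ and $b$. We therefore do not cover small degrees, or arbitrarily low temperatures at a fixed degree. We also leave aside the values in $\cE_q$.

\section{Preliminary Markov chain results}

In this section $p$ is any sampling rule. Throughout, $\lambda$ is a sufficiently small constant with $\lambda(G)\le\lambda$, and $n$ is large, so that in particular $1/n\le\lambda^2$. The positive constants $C,c$, and those in $O(\cdot)$, may depend on $p$ and on fixed auxiliary functions, but not on $G$, $n$ or $\lambda$.

Let $T=\{u\in\R^q:\sum_au_a=0\}$, and let $J(y):T\to T$ be the derivative of $p$ at $y$. We only evaluate $p$ on $\{y\in\cA:|y|\le4\}$. There its first two derivatives are bounded, and its coordinates are at least some $p_{\min}>0$.

Put $Q(v,w)=P(v,w)-1/n$. This matrix is symmetric, has operator norm at most $\lambda$, and satisfies $Px(v)=m(x)+Qx(v)$. For $\zeta\in\cA$ with $|\zeta|\le2$, define
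\[
\bar p(x,\zeta)=\frac1n\sum_vp\big(\zeta+Qx(v)\big).
\]
The first inequality below is Lemma~3 of \cite{CRRS}, summed over the colours.

\begin{lemma}\label{lem:mixing}
For every colouring $x$ and vertex $v$,
\[
\frac1n\sum_w|Qx(w)|^2\le\lambda^2,\qquad\sum_wQ(v,w)^2\le\lambda^2,\qquad|\bar p(x,\zeta)-p(\zeta)|\le C\lambda^2 .
\]
\end{lemma}

\begin{proof}
For the first two bounds, apply $\|Q\|\le\lambda$ to each coordinate of $x$ and to the indicator of $v$. For the third, expand $p$ around $\zeta$. The linear terms cancel, as $\sum_wQx(w)=0$, and the first bound controls the remainder.
\end{proof}

Let $L$ be the generator of the process, and write $m_t=m(X_t)$. We have $Lm=\bar p(x,m)-m$. For a fixed $C^2$ function $\psi$ on $\cA$, Lemma~\ref{lem:mixing} and Taylor's theorem give
\begin{equation}\label{drift}
L\psi(m)=\ip{\operatorname{grad}\psi(m)}{p(m)-m}+O(\lambda^2).
\end{equation}

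\begin{lemma}\label{lem:mart}
For a fixed $C^2$ function $\psi$, with probability at least $1-n^{-10}$,
\[
\Big|\psi(m_t)-\psi(m_0)-\int_0^t(L\psi(m))(X_s)\,ds\Big|\le n^{-1/3}\qquad\text{for all }t\le\log^2n .
\]
The same holds, with the corresponding generator, if some moves are suppressed.
\end{lemma}

\begin{proof}
The expression is a martingale $M_t$ with jumps $O(1/n)$, which occur at total rate at most $n$. Hence $\exp(\pm\sqrt nM_t-Ct)$ are supermartingales. By the maximal inequality, the failure probability is at most $2\exp(-n^{1/6}+C\log^2n)$.
\end{proof}

We next consider influences. Let $x^{v,a}$ be $x$ with $v$ recoloured $a$, and put $\nabla_{v,a}f(x)=f(x^{v,a})-f(x)$. For real $f$, let $D_vf(x)$ be the orthogonal projection onto $T$ of the vector $(f(x^{v,a}))_{a\le q}$, and define
\[
\Gamma f(x)=\sum_v|D_vf(x)|^2 .
\]
Note that $D_vf$ does not depend on $x(v)$, and that $\nabla_{v,a}f=\ip{e_a-x(v)}{D_vf}$. For vector-valued $f$ we sum $\Gamma$ over the coordinates. In both cases
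\begin{equation}\label{jumps}
|\nabla_{v,a}f|^2\le2\Gamma f,\qquad\sum_{v,a}|\nabla_{v,a}f|^2\le2q\,\Gamma f .
\end{equation}

Let $\phi:\cA\to\cA$ be $C^2$, with $|\phi|\le2$ on $\Delta$. In the \emph{$\phi$-process}, vertex $w$ redraws its colour from
\[
p_w(x)=p(y_w),\qquad y_w=\phi(m(x))+Qx(w).
\]
The identity map gives the original process, and a constant map gives a \emph{frozen} process. Every $\phi$-process is irreducible. Its semigroup is denoted by $\cP^\phi_t$, and its generator is
\begin{equation}\label{gen}
L^\phi f(x)=\sum_w\ip{p_w(x)-x(w)}{D_wf(x)} .
\end{equation}
Put $k(w,v)=|Q(w,v)|+1/n$, so that $\sum_wk(w,v)^2\le4\lambda^2$. With $u=e_a-x(v)$, Taylor's theorem gives
\begin{equation}\label{incr}
\nabla_{v,a}p_w=J(y_w)\Big(Q(w,v)u+\frac1n\phi'(m)u\Big)+O\big(k(w,v)^2\big),\qquad|\nabla_{v,a}p_w|\le Ck(w,v).
\end{equation}

\begin{lemma}\label{lem:gradient}
Let $\theta=\max_{y\in\Delta}\|J(\phi(y))\phi'(y)\|$. For all $f$ and $t\ge0$,
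\[
\Gamma(\cP^\phi_tf)\le e^{-(2-2\theta-C\lambda)t}\,\cP^\phi_t(\Gamma f).
\]
The constant $C$ depends only on $p$ and on bounds for the first two derivatives of $\phi$.
\end{lemma}

\begin{proof}
We may assume $f$ is real, and we drop the superscript $\phi$. Fix $v$ and let $f_a(x)=f(x^{v,a})$. Since $D_vf_a=0$, Equation~\eqref{gen} gives
\[
(Lf)(x^{v,a})-Lf_a(x)=\ip{p_v(x)-e_a}{D_vf(x)}+\sum_w\ip{\nabla_{v,a}p_w(x)}{D_wf(x^{v,a})}.
\]
Regard both sides as vectors indexed by $a$, and project onto $T$. We obtain
\begin{equation}\label{commute}
D_vLf=LD_vf-D_vf+E_v,
\end{equation}
where $E_v$ is the projection of the sum over $w$.

To estimate $E_v$, write $D_wf(x^{v,a})=D_wf+\nabla_{v,a}D_wf$. Let $h(w)=J(y_w)^\top D_wf$ and $\bar h=\frac1n\sum_wh(w)$. The linear part of \eqref{incr}, paired with $D_wf$ and summed over $w$, equals $\ip{e_a-x(v)}{Qh(v)+\phi'(m)^\top\bar h}$. Therefore
\begin{equation}\label{Ev}
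E_v=Qh(v)+\phi'(m)^\top\bar h+O\Big(\sum_wk(w,v)^2|D_wf|\Big)+O\Big(\sum_{a,w}k(w,v)|\nabla_{v,a}D_wf|\Big).
\end{equation}
We bound the $\ell^2$ norm over $v$ of each term. The first has norm at most $C\lambda\sqrt{\Gamma f}$. By Cauchy--Schwarz, the second has norm at most
\[
\Big(\frac1n\sum_w\|J(y_w)\phi'(m)\|^2\Big)^{1/2}\sqrt{\Gamma f}\le(\theta+C\lambda)\sqrt{\Gamma f},
\]
where we used $\|J(y_w)-J(\phi(m))\|\le C|Qx(w)|$ and Lemma~\ref{lem:mixing}. The matrix $(k(w,v)^2)$ is symmetric and non-negative with row sums at most $4\lambda^2$, so the third term has norm at most $C\lambda^2\sqrt{\Gamma f}$. By Cauchy--Schwarz, the fourth has norm at most $C\lambda\sqrt H$, where
\[
H=\sum_{v,a,w}|\nabla_{v,a}D_wf|^2 .
\]

On the other hand, expanding the squares in $L\Gamma f$ gives
\[
L\Gamma f\ge2\sum_v\ip{D_vf}{LD_vf}+p_{\min}H .
\]
Combining this with \eqref{commute} and the four bounds,
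\begin{align*}
L\Gamma f-2\sum_v\ip{D_vf}{D_vLf}
&\ge(2-2\theta-C\lambda)\Gamma f+p_{\min}H-C\lambda\sqrt{H\,\Gamma f}\\
&\ge(2-2\theta-C'\lambda)\Gamma f .
\end{align*}
Thus $\gamma(s)=\cP_s\Gamma(\cP_{t-s}f)$ satisfies $\gamma'\ge(2-2\theta-C'\lambda)\gamma$. Integrating over $[0,t]$ proves the lemma.
\end{proof}

If $\theta<1$ and $\lambda$ is small, the exponent in Lemma~\ref{lem:gradient} is at most $-(1-\theta)t$. Changing one vertex at a time and using \eqref{jumps}, we then get, for all colourings $x,x'$,
\begin{equation}\label{forget}
|\cP^\phi_tf(x)-\cP^\phi_tf(x')|\le2n\,e^{-(1-\theta)t/2}\max\sqrt{\Gamma f}.
\end{equation}
A frozen process has $\theta=0$, however unstable the original process may be.

\section{Proof of Theorem~\ref{thm:escape}}

Let $A=J(z)-I$. By assumption $A$ has no eigenvalue on the imaginary axis, and at least one with positive real part. The point $z$ is only accurate to within $O(\lambda^2)$, so we first correct it. Let $\nu_\zeta$ be the stationary law of the frozen process with $\phi\equiv\zeta$.

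\begin{lemma}\label{lem:centre}
There is $z^*\in\cA$ with $|z^*-z|\le C\lambda^2$ such that the function
\[
g(x)=\bar p(x,z^*)-z^*
\]
has mean zero under $\nu_{z^*}$. Moreover $\Gamma g\le C\lambda^2/n$.
\end{lemma}

\begin{proof}
Let $\tilde p(\zeta)$ be the mean of $\bar p(\cdot,\zeta)$ under $\nu_\zeta$. It is continuous in $\zeta$, because the frozen processes are irreducible finite chains whose rates are continuous in $\zeta$. By Lemma~\ref{lem:mixing},
\[
\tilde p(\zeta)-\zeta=A(\zeta-z)+O(|\zeta-z|^2+\lambda^2).
\]
So for a suitable $C$ and small $\lambda$, the map $\zeta\mapsto\zeta-A^{-1}(\tilde p(\zeta)-\zeta)$ sends the ball of radius $C\lambda^2$ about $z$ in $\cA$ into itself. Brouwer's theorem gives a fixed point $z^*$, and $\tilde p(z^*)=z^*$.

Fix a coordinate $i$, and let $h(w)\in T$ be the gradient of the $i$th coordinate of $p$ at $z^*+Qx(w)$. By \eqref{incr},
\[
\nabla_{v,a}g_i=\frac1n\Big(\ip{e_a-x(v)}{Qh(v)}+O(\lambda^2)\Big).
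\]
As $h$ is bounded, $\sum_v|Qh(v)|^2\le C\lambda^2n$, and the bound on $\Gamma g$ follows.
\end{proof}

Write $L^*$ and $\cP^*_t$ for the generator and semigroup of the process frozen at $z^*$, and put
\[
\xi(x)=m(x)-z^*,\qquad g_t=\cP^*_tg .
\]
Since $g_t$ has mean zero under $\nu_{z^*}$, Lemma~\ref{lem:gradient} and \eqref{forget} give
\begin{equation}\label{gt}
\Gamma g_t\le C\lambda^2e^{-t}/n,\qquad|g_t|\le C\sqrt n\,e^{-t/2}.
\end{equation}
The function $g$ is the error in the drift of $m$ caused by the arrangement of the colours. We measure the error still to come by
\[
N(x)=\int_0^\infty e^{t/4}|g_t(x)|^2\,dt .
\]
By \eqref{gt}, $N\le Cn$. The next lemma shows that, under the original process, any error which occurs is paid for by a decrease in $N$.

\begin{lemma}\label{lem:N}
For every colouring,
\[
LN\le-|g|^2-N/8+C\lambda^2\big(|\xi|^2+1/n\big).
\]
\end{lemma}

\begin{proof}
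The update distributions of $L$ and $L^*$ differ by at most $C|\xi|$ at each vertex. By \eqref{gen}, Cauchy--Schwarz and \eqref{gt},
\[
|(L-L^*)g_t|\le C|\xi|\sqrt{n\,\Gamma g_t}\le C\lambda e^{-t/2}|\xi| .
\]
Using \eqref{jumps} and $L^*g_t=\partial_tg_t$, we get
\[
L|g_t|^2\le2\ip{g_t}{Lg_t}+2q\,\Gamma g_t\le\partial_t|g_t|^2+C\lambda e^{-t/2}|\xi||g_t|+C\lambda^2e^{-t}/n .
\]
Multiply by $e^{t/4}$ and integrate. Integrating the first term by parts and applying Cauchy--Schwarz to the second,
\[
LN\le-|g|^2-N/4+C\lambda|\xi|\sqrt N+C\lambda^2/n .
\]
Finally, $C\lambda|\xi|\sqrt N\le N/8+2C^2\lambda^2|\xi|^2$.
\end{proof}

We now construct a function which increases in expectation everywhere near $z$. Let
\[
U(x)=1+n\big(|\xi(x)|^2+N(x)\big).
\]

\begin{lemma}\label{lem:Phi}
There are a constant $\delta>0$ and a function $\Phi$ on colourings such that
\begin{equation}\label{Phibounds}
|\Phi|\le CU,\qquad\sum_{v,a}(\nabla_{v,a}\Phi)^2\le CU,
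\end{equation}
and $L\Phi\ge U/8$ whenever $|m-z|\le\delta$.
\end{lemma}

\begin{proof}
Suppose $|m-z|\le\delta$. On the segment from $z^*$ to $m$, the derivative of $\bar p(x,\cdot)$ is $J(z)+O(\delta+\lambda)$, by Lemma~\ref{lem:mixing}. Hence
\begin{equation}\label{Lm}
Lm=\bar p(x,m)-\bar p(x,z^*)+g-\xi=A\xi+g+O\big((\delta+\lambda)|\xi|\big).
\end{equation}

Split $T=T_+\oplus T_-$ into the unstable and stable subspaces of $A$, and write $u=u_++u_-$ accordingly. Define the quadratic forms
\[
B_+(u)=\int_0^\infty|e^{-tA}u_+|^2dt,\qquad B_-(u)=\int_0^\infty|e^{tA}u_-|^2dt,\qquad B=MB_+-B_-,
\]
where $M\ge1$ is a constant. Then
\[
\ip{\operatorname{grad}B(u)}{Au}=M|u_+|^2+|u_-|^2\ge|u|^2/2 .
\]
For each $i$ the vectors $e_a-e_i$ span $T$, and $B_+$ is non-negative and not identically zero. We can therefore fix $M$ so that $\sum_ar_aB(e_a-e_i)\ge1$ for all $i$ and all probability vectors $r$ with entries at least $p_{\min}$. As $B$ is quadratic,
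\begin{align*}
LB(\xi)&=\ip{\operatorname{grad}B(\xi)}{Lm}+\frac1{n^2}\sum_{v,a}p(Px(v))_a\,B(e_a-x(v))\\
&\ge\tfrac12|\xi|^2-C|\xi||g|-C(\delta+\lambda)|\xi|^2+1/n\\
&\ge\tfrac14|\xi|^2-K|g|^2+1/n,
\end{align*}
for a constant $K\ge1$, provided $\delta$ and $\lambda$ are small. Put
\[
\Phi=n\big(B(\xi)-KN\big).
\]
By Lemma~\ref{lem:N} the terms in $|g|^2$ cancel, and for small $\lambda$,
\[
L\Phi\ge\tfrac14n|\xi|^2+\tfrac18nN+1-CK\lambda^2(n|\xi|^2+1)\ge U/8 .
\]

For \eqref{Phibounds}, consider $W(x)=\big(\xi(x),(e^{t/8}g_t(x))_{t\ge0}\big)$ as a vector in the Hilbert space $T\oplus L^2([0,\infty);T)$. Then $\|W\|^2=|\xi|^2+N$, and $\Phi/n$ is a bounded quadratic form in $W$. This gives the first bound, and also
\[
|\nabla_{v,a}\Phi|\le Cn\big(\|W\|\,\|\nabla_{v,a}W\|+\|\nabla_{v,a}W\|^2\big).
\]
By \eqref{jumps} and \eqref{gt}, $\sum_{v,a}\|\nabla_{v,a}W\|^2\le C/n$. Squaring and summing gives the second bound.
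\end{proof}

It remains to turn this drift into a tail bound. Write $[s]=\sqrt{1+s^2}$ and $\Psi(s)=([s]-s)^{1/2}$. Direct calculation gives
\[
\Psi'(s)=-\frac{\Psi(s)}{2[s]},\qquad|\Psi''(s)|\le\frac{\Psi(s)}{[s]^2},\qquad(2[s])^{-1/2}\le\Psi(s)\le(2[s])^{1/2}.
\]
For all real $s$ and $h$ we have
\begin{equation}\label{taylor}
\Psi(s+h)-\Psi(s)\le\Psi'(s)h+C|\Psi'(s)|h^2 .
\end{equation}
Indeed, if $|h|\le[s]/2$, then $\Psi$ and $[\,\cdot\,]$ vary by bounded factors between $s$ and $s+h$, and Taylor's theorem applies. If $|h|>[s]/2$, then $|h|\le2h^2$ and
\[
\Psi(s+h)\le(6|h|)^{1/2}\le C[s]^{-3/2}h^2\le C'|\Psi'(s)|h^2 .
\]

Take $s=\Phi/S$ for a large constant $S$. By \eqref{taylor} and Lemma~\ref{lem:Phi}, whenever $|m-z|\le\delta$,
\[
L\Psi(s)\le-|\Psi'(s)|\,U\Big(\frac1{8S}-\frac C{S^2}\Big)\le-\frac{U}{32S[s]}\,\Psi(s)\le-c\,\Psi(s),
\]
where the last step uses $[s]\le CU$. Let $\tau$ be the first time that $|m_t-z|>\delta$. Then $e^{ct}\Psi(s(X_t))$, stopped at $\tau$, is a supermartingale. Since $U\le Cn^2$, the values of $\Psi(s)$ lie between $1/(Cn)$ and $Cn$. Thus
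\[
\Pr(\tau>t)\le Cn^2e^{-ct},
\]
which proves Theorem~\ref{thm:escape}. \qed

\section{Reducing phase ordering to symmetry breaking}

From now on $p$ is the Potts rule \eqref{potts}, with $q\ge3$ and $b\notin\cE_q$. For completeness we include the classical computation of its equilibria.

\begin{lemma}\label{lem:equilibria}
The set $Z$ of equilibria is finite, and all equilibria are hyperbolic. The uniform vector is stable exactly when $b<q$. There are $q$ other stable equilibria if $b>b_u$, obtained from one another by permuting the colours, and none otherwise. Every stable $z$ has $\|J(z)\|<1$.
\end{lemma}

\begin{proof}
At an equilibrium, $J(z)$ is the restriction to $T$ of the symmetric positive semidefinite matrix $b(\operatorname{diag}(z)-zz^\top)$. This gives the last statement. At the uniform vector, $J(z)=(b/q)I$.

At any equilibrium, $z_ae^{-bz_a}$ does not depend on $a$. The function $re^{-br}$ increases up to $r=1/b$ and then decreases. So a non-uniform equilibrium has $j$ coordinates equal to some $\alpha>1/b$, and $q-j$ equal to some $\alpha'<1/b$. With $s=\log(\alpha/\alpha')>0$, we have $\alpha'=1/(je^s+q-j)$, and the equilibrium condition $s=b(\alpha-\alpha')$ becomes $b=b_j(s)$. The function $b_j$ is strictly convex and tends to infinity, with $b_j(0+)=q$ and $b_j'(0+)=j-q/2$. Hence there are at most two roots for each $j$, and $b_j'(s)\ne0$ at each root because $b\notin\cE_q$.

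Vectors of $T$ supported on one of the two groups of coordinates are eigenvectors of $J(z)-I$. They give the eigenvalue $b\alpha-1>0$ with multiplicity $j-1$, and $b\alpha'-1<0$ with multiplicity $q-j-1$. The remaining eigenvector is constant on each group, and has eigenvalue
\[
bq\alpha\alpha'-1=-(\alpha-\alpha')\,b_j'(s)\ne0 .
\]
Thus $z$ is hyperbolic, and it is stable exactly when $j=1$ and $b_1'(s)>0$. There is one such root if $b>b_u$, and none otherwise.
\end{proof}

Fix $\delta>0$ small enough for the following to hold. The closed balls of radius $2\delta$ about the points of $Z$ are disjoint. The conclusion of Theorem~\ref{thm:escape} holds at every equilibrium which is not stable. Finally, for some $\theta<1$, we have $\|J(y)\|\le\theta$ whenever $y$ is within $2\delta$ of a stable equilibrium.

The next lemma shows that the process passes each unstable equilibrium at most once.

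\begin{lemma}\label{lem:global}
From any initial colouring, with probability $1-O(n^{-3})$, the vector $m_t$ comes within $\delta/2$ of a stable equilibrium by time $t_1=C\log n$.
\end{lemma}

\begin{proof}
The function $\cF(y)=\frac12|y|^2-\frac1b\log\sum_ae^{by_a}$ has gradient $y-p(y)$. Let $\eta(r)>0$ be the minimum of $|p(y)-y|^2$ over the points of $\Delta$ at distance at least $r$ from $Z$. Put $\kappa=\delta\,\eta(\delta/2)/10$. Choose $\rho<\delta/4$ so that $|\cF(y)-\cF(z)|\le\kappa/4$ whenever $z\in Z$ and $|y-z|\le\rho$. Call these balls of radius $\rho$ the \emph{small balls}. By \eqref{drift}, for small $\lambda$,
\begin{equation}\label{descent}
L\cF(m)\le-\tfrac12|p(m)-m|^2\qquad\text{outside the small balls.}
\end{equation}

Let $\sigma_1$ be the first time $m_t$ is in a small ball, and let $z_1$ be its centre. If $z_i$ is stable, stop. Otherwise let $\tau_i$ be the first time after $\sigma_i$ that $|m_t-z_i|>\delta$. Let $\sigma_{i+1}$ be the next time $m_t$ is in a small ball, with centre $z_{i+1}$.

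With probability $1-O(n^{-3})$, the estimate of Lemma~\ref{lem:mart} holds for $\cF$ and for the coordinates of $m$, and $\tau_i-\sigma_i\le C\log n$ for all $i\le|Z|$ for which $\tau_i$ is defined. The latter follows from Theorem~\ref{thm:escape} and the strong Markov property. We work on this event.

Since $\cF$ is bounded, \eqref{descent} shows that $m_t$ cannot stay outside the small balls for more than a constant time, up to time $\log^2n$. By induction, all the times above with $i\le|Z|$ are $O(\log n)$, so the martingale estimates apply to them.

Consider the interval from the last visit to the small ball of $z_i$ before $\tau_i$, up to $\sigma_{i+1}$. During this interval $m_t$ is outside all small balls, and it crosses from distance $\delta/2$ to distance $\delta$ from $z_i$. As $|Lm|\le2$, the crossing takes time at least $\delta/5$. By \eqref{descent}, $\cF(m_t)$ falls by at least $\kappa-o(1)$ over the interval. Therefore
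\[
\cF(z_{i+1})\le\cF(z_i)+\kappa/2-\kappa+o(1)<\cF(z_i).
\]
So the $z_i$ are distinct, and the sequence stops at a stable equilibrium after at most $|Z|$ terms.
\end{proof}

Near a stable equilibrium, Lemma~\ref{lem:gradient} applies without freezing.

\begin{lemma}\label{lem:phase}
Let $z$ be stable and $|m_0-z|\le\delta/2$. There is $t_2=C\log n$ such that, for $t_2\le t\le\log^2n$, the law of $X_t$ is within total variation distance $2n^{-3}$ of $\mu_z$.
\end{lemma}

\begin{proof}
Let $\Omega=\{x:|m(x)-z|\le\delta\}$. The \emph{restricted} process suppresses all moves that leave $\Omega$, and is reversible for $\mu_z$. Put $\psi(y)=|y-z|^2$. On $\Omega$, Equation~\eqref{drift} and the choice of $\delta$ give
\[
L\psi(m)\le-2(1-\theta)\psi(m)+C\lambda^2 .
\]
For small $\lambda$ this is at most $-c$ when $\delta/4\le|m-z|\le\delta$. The same bound holds for the restricted process, since every suppressed move would increase $\psi$.

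Apply Lemma~\ref{lem:mart}, and consider the last time before $t$, if any, at which $|m-z|<\delta/4$. For either process started in $\Omega$, with probability at least $1-n^{-10}$,
\[
\psi(m_t)\le\max\{\psi(m_0)-ct,\ \delta^2/16\}+o(1)
\]
for all $t\le\log^2n$, up to and including the time of leaving $\Omega$. This has two consequences. First, the original process started within $\delta/2$ of $z$ stays in $\Omega$ until time $\log^2n$, with probability at least $1-n^{-10}$. Second, running the restricted process from its stationary law for time $\delta^2/c$ shows that $\mu_z(|m-z|>\delta/2)\le n^{-10}$.

Choose a $C^2$ function $r$ on $[0,\infty)$ with $r(s)=s$ for $s\le\delta$, $0\le r'\le1$ and $r\le2\delta$. Define $\phi(z+u)=z+r(|u|)u/|u|$, with $\phi(z)=z$. Then $\|\phi'\|\le1$ and $\|J(\phi(y))\|\le\theta$ everywhere. The indicator $f$ of any set of colourings has $\Gamma f\le qn$. So by \eqref{forget}, the laws of the $\phi$-process from any two starts are within distance $n^{-3}$ at all times $t\ge t_2=C\log n$.

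The original process, the restricted process and the $\phi$-process can be coupled to agree until the first of them leaves $\Omega$. Hence, up to errors $O(n^{-10})$, the $\phi$-process started from $X_0$ has the law of $X_t$ at time $t\le\log^2n$, and the $\phi$-process started from $\mu_z$ has law $\mu_z$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma$ be the first time $m_t$ is within $\delta/2$ of a stable equilibrium. By Lemma~\ref{lem:global}, $\sigma\le t_1$ with probability $1-O(n^{-3})$. On this event, $t_1+t_2-\sigma$ lies between $t_2$ and $\log^2n$. By the strong Markov property and Lemma~\ref{lem:phase}, the law of $X_{t_1+t_2}$ is within $O(n^{-3})$ of a mixture of the phases. The bound is uniform in the initial colouring. For larger $t$, apply it to the process started at time $t-t_1-t_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
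For $b>q$, permutations of the colours act transitively on the $q$ phases. Let $\bar\mu$ be their uniform mixture. If the initial law is invariant under these permutations, then so is the law of $X_t$. Averaging Theorem~\ref{thm:main} over the permutations shows that this law is within $n^{-2}$ of $\bar\mu$ for $t\ge C\log n$. This applies both to the uniform start and to the stationary start $\mu$, which proves the upper bound. The statement about partitions follows because all $q$ phases induce the same law on unlabelled partitions.

For the lower bound, apply Lemma~\ref{lem:gradient} with $\phi$ the identity, and write $\cP_t$ for the semigroup of $X_t$. As $\Gamma m\le q/n$, we get $\Gamma(\cP_tm)\le qe^{Ct}/n$. By the Efron--Stein inequality, $\cP_tm(X_0)$ has variance $O(e^{Ct}/n)$ when $X_0$ is uniform. Given $X_0$, the martingale $\cP_{t-s}m(X_s)$, $0\le s\le t$, has variance at most
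\[
2q\int_0^t\max\Gamma(\cP_{t-s}m)\,ds=O(e^{Ct}/n),
\]
by \eqref{jumps}. By symmetry the mean of $m_t$ is the uniform vector. So for $t\le c\log n$ and small $c$, Chebyshev's inequality puts $m_t$ within $\delta$ of the uniform vector with probability $1-o(1)$. This event has probability zero under $\bar\mu$, and hence at most $n^{-2}$ under $\mu$.
\end{proof}

\end{document}
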